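\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}{{\operatorname{ns}}}
\newcommand{\sym}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Reciprocity laws for twists of $X(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11D41, 11F80, 11G18, 14G05}

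\begin{abstract}
  The equation $x^2 + y^3 = z^p$ leads to rational points on twists of the
  modular curve~$X(p)$, that is, to isomorphisms between the $p$-torsion modules
  of two elliptic curves. We obtain constraints on such isomorphisms that
  hold uniformly in~$p$.

  We first express the symplectic type of an isomorphism as a norm. This gives
  a symplectic criterion at the prime~$p$ itself, in the supersingular case, which
  involves only the two discriminants. We then prove a quadratic reciprocity law
  relating the action of the isomorphism on the period lattices to its action
  on the formal groups at~$p$. It needs no assumption on the image of Galois
  or on Mordell--Weil ranks. Finally, we show that rational points on~$X_\ns^+(p)$
  satisfy a reciprocity law against the rational points of~$J_0(p)$.

  These results restrict the rational points but do not determine them;
  the equation is not solved here for any new exponent.
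\end{abstract}

\maketitle

\section{Introduction}

Let $p \ge 11$ be a prime. Extending the work of Poonen, Schaefer and
Stoll~\cite{PSS} on the exponent~$7$, Freitas, Naskr\k{e}cki and Stoll~\cite{FNS}
showed that every solution of
\begin{equation} \label{E:GFE}
  x^2 + y^3 = z^p
\end{equation}
in non-zero coprime integers gives a rational point on one of a short list of twists
of~$X(p)$. They proved that their list cannot be shortened by local arguments
at $2$ and~$3$, and they found the relevant points for $p = 11$, assuming~GRH.
Their global arguments treat one prime at a time. It is natural to ask
what can be said globally for all~$p$ at once.

A non-cuspidal rational point on a twist $X_E^\pm(p)$ is an elliptic curve~$E'$ with
an isomorphism of Galois modules $\phi \colon E[p] \to E'[p]$. The Frey--Mazur
conjecture predicts that $E'$ is isogenous to~$E$ when $p$ is large. When $E$ has complex
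multiplication and $p$ is inert, the problem is a case of Serre's uniformity
question for non-split Cartan subgroups.

This paper falls well short of settling any of these questions. It provides
necessary conditions on~$\phi$, one local and two global. Proofs of the
Bombieri--Lang conjecture and of effective forms of Vojta's conjecture are reported
in~\cite{LH, VB} to have been announced, and these would say far more for
all sufficiently large~$p$; see for instance~\cite{SBL}. We make no use of them,
and our statements apply to small primes as well.

\subsection*{The symplectic type} \strut

From now on $p \ge 5$, and $\chi$ is the Legendre symbol modulo~$p$.
The isomorphism~$\phi$ raises the Weil pairing to a power $r(\phi) \in \F_p^\times$.
It is called \emph{symplectic} if $\chi(r(\phi)) = 1$ and \emph{anti-symplectic} otherwise.
Local criteria deciding between the two cases at primes $\ell \neq p$ are given
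in~\cite{KO, FNS, FK}, and global methods in~\cite{CF}. The existence of local points
on the anti-symplectic twist, including many cases with $\ell = p$, is studied in~\cite{FM}.

We attach to~$\phi$ an element~$w_\phi$ of the \'etale algebra of degree $p+1$ given
by the lines in~$E[p]$, and we show that its norm determines $\chi(r(\phi))$
over any field of characteristic zero (Theorem~\ref{T:norm}). At~$p$ this has the
following consequence.

\begin{theorem} \label{T:ss}
  Let $E, E'$ be elliptic curves over~$\Q_p$ with good supersingular reduction and
  minimal discriminants $\Delta, \Delta'$. For every isomorphism of Galois modules
  $\phi \colon E[p] \to E'[p]$ we have
  \[ \chi(r(\phi)) \equiv (\Delta/\Delta')^{(p^2-1)/8} \pmod p \,. \]
\end{theorem}

\subsection*{A reciprocity law for congruent curves} \strut

Let $E, E'$ be semistable elliptic curves over~$\Q$ with N\'eron differentials
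$\omega, \omega'$, and let $\phi \colon E[p] \to E'[p]$ be an isomorphism of $G_\Q$-modules.
We attach two scalars in~$\F_p^\times$ to~$\phi$. The first, $\lambda_p$, is the derivative
of the map that $\phi$ induces on the $p$-torsion of the formal groups at~$p$.
For the second, write $E(\C) = \C/\Lambda$ with $\omega = dz$, and
$\Lambda \cap i\R = i\Omega\Z$ with $\Omega > 0$. Do the same for~$E'$,
and define $\lambda_\infty$ by
\[ \phi(i\Omega/p) = \lambda_\infty \cdot i\Omega'/p \,. \]
Let $t(E)$ be the number of primes of non-split multiplicative reduction of~$E$ at which
the minimal discriminant has odd valuation. Our main result is the following.

\begin{theorem} \label{T:main}
  In this situation, $\chi(\lambda_p)\,\chi(\lambda_\infty) = \chi(2)^{t(E) + t(E')}$.
\end{theorem}

Theorem~\ref{T:law} extends this to number fields and allows additive reduction away from~$p$,
at the cost of further local factors. In that form it applies to~\eqref{E:GFE}; see
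Corollary~\ref{C:GFE}. The law does not follow from local conditions (Remark~\ref{R:nontrivial}).

The element~$w_\phi$ is built from classical products of division values of~$\wp'$,
which give roots of the quotient of the discriminants of $p$-isogenous curves; compare
the appendix of~\cite{Coates}. Theorem~\ref{T:main} is analogous to the theorem of
Abdurrahman and Venkatesh~\cite{AV} that central values of symplectic $L$-functions over function
fields are controlled modulo squares by a cohomological invariant.
We do not use either work.

\subsection*{Non-split Cartan subgroups} \strut

Let $\Sigma$ be the set of supersingular $j$-invariants in characteristic~$p$, and let
$\Z[\Sigma]^0$ be the group of divisors of degree zero on~$\Sigma$.
The identity component of the special fiber at~$p$ of the N\'eron model of~$J_0(p)$ is
the torus $\Hom(\Z[\Sigma]^0, \Gm)$. Write $J_0(p)(\Q)^0$ for the group of rational points
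reducing into it. Each $x \in J_0(p)(\Q)^0$ thus gives a homomorphism
$\bar{x} \colon \Z[\Sigma]^0 \to \overline{\F}_p^\times$.

\begin{theorem} \label{T:ns}
  Let $p \ge 17$. Let $E_1, E_2$ be elliptic curves over~$\Q$ such that the image of Galois
  on each $E_i[p]$ lies in the normalizer of a non-split Cartan subgroup.
  Then their $j$-invariants reduce to elements $s_1, s_2 \in \Sigma$, and
  \[ \bar{x}([s_1] - [s_2])^{12} = 1 \qquad \text{for all $x \in J_0(p)(\Q)^0$.} \]
\end{theorem}

The supersingularity is well known. For CM points, statements of this kind go back to
Gross~\cite{Gross} and to Bertolini and Darmon~\cite{BD}; the point here is that no complex
multiplication is needed. The method is Yap's~\cite{Yap}. He applies Artin reciprocity to
isogeny characters and to differences of $j$-invariants, one of which is a CM value.
We observe that the tame part of his argument uses only the Cartan structure modulo~$p$.
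The proof of Theorem~\ref{T:main} also rests on Artin reciprocity for the isogeny character.

\subsection*{Notation} \strut

We set $m = (p-1)/2$. For a field~$F$ of characteristic zero, $G_F$ is its absolute Galois
group and $\kappa \colon G_F \to \F_p^\times$ is the cyclotomic character.
For an elliptic curve $E/F$, we write $\PP(E[p])$ for the set of lines in~$E[p]$.
If $C$ is such a line, $F(C)$ is its field of definition and
$\theta_C \colon G_{F(C)} \to \F_p^\times$ is the character giving the action on~$C$.

Characters of the Galois group of a local field are viewed as characters of its multiplicative
group by class field theory, with uniformizers corresponding to arithmetic Frobenius elements.
So $\kappa(u) \equiv N_{F/\Q_p}(u)^{-1} \bmod p$ for a unit~$u$ in a finite extension~$F$ of~$\Q_p$.

\section{Division values and the symplectic type} \label{S:division}

\subsection{A lemma on $\GL_2(\F_p)$} \strut

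Let $V$ be a plane over~$\F_p$. Choose a generator~$e_C$ of each line $C \subset V$.
For $g \in \GL(V)$, define $\gamma_C(g) \in \F_p^\times$ by $g\,e_C = \gamma_C(g)\,e_{gC}$.

\begin{lemma} \label{L:det}
  We have $\prod_C \gamma_C(g) = \det g$.
\end{lemma}

\begin{proof}
  The product does not depend on the generators. Since
  $\gamma_C(gh) = \gamma_{hC}(g) \gamma_C(h)$, it is a homomorphism $\GL(V) \to \F_p^\times$,
  and so it is trivial on the perfect group~$\SL(V)$. It remains to treat
  $g = \operatorname{diag}(k,1)$. Take as generators $(1,0)$ and the vectors $(x,1)$.
  Then $g$ multiplies the first by~$k$ and permutes the others.
\end{proof}

\subsection{The element attached to an isomorphism} \strut

Let $F$ have characteristic zero, and let $E/F$ be an elliptic curve with a non-zero
invariant differential~$\omega$. Take a Weierstrass equation whose standard differential is~$\omega$.
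Its discriminant~$\Delta$ and the function
\[ \psi = 2y + a_1 x + a_3 = dx/\omega \]
depend only on $(E, \omega)$. The function~$\psi$ is odd, and its zeros are the points of
order~$2$. For $0 \neq T \in E[p]$ we set
\[ Y_E(T) = \prod_{k=1}^{m} \psi(kT) \in \bar{F}^\times \,. \]
Gauss's lemma gives
\begin{equation} \label{E:Gauss}
  Y_E(kT) = \chi(k)\,Y_E(T) \qquad \text{for $k \in \F_p^\times$.}
\end{equation}
Replacing $\omega$ by~$u\omega$ multiplies $Y_E$ by~$u^{-3m}$ and $\Delta$ by~$u^{-12}$.

Let $(E', \omega')$ be a second pair, with discriminant~$\Delta'$, and let
$\phi \colon E[p] \to E'[p]$ be an isomorphism of $G_F$-modules. For a line~$C$ with
generator~$T$, put
\[ w_\phi(C) = \frac{Y_{E'}(\phi T)}{Y_E(T)} \,. \]
By~\eqref{E:Gauss} this does not depend on~$T$. So $w_\phi$ is a $G_F$-equivariant map
$\PP(E[p]) \to \bar{F}^\times$; in particular, $w_\phi(C) \in F(C)^\times$.

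\begin{theorem} \label{T:norm}
  We have
  \[ \prod_{C \in \PP(E[p])} w_\phi(C) = \chi(r(\phi))\,(\Delta'/\Delta)^{(p^2-1)/8} \,. \]
\end{theorem}

\begin{proof}
  The identity makes sense for any linear isomorphism~$\phi$, and all the data are defined over a
  finitely generated field. We may therefore take $F = \C$. For a basis $(P,Q)$ of~$E[p]$, set
  \[ \Pi(E,P,Q) = \Delta^{-(p^2-1)/8}\; Y_E(P) \prod_{x \in \F_p} Y_E(xP + Q) \,. \]
  This is independent of~$\omega$, because $3m(p+1) = 12\,(p^2-1)/8$.
  By Lemma~\ref{L:det} and~\eqref{E:Gauss},
  \begin{equation} \label{E:Pi}
    \Pi(E, gP, gQ) = \chi(\det g)\,\Pi(E,P,Q) \qquad \text{for $g \in \GL(E[p])$.}
  \end{equation}
  Hence the function $\tau \mapsto \Pi(\C/(\Z + \Z\tau), 1/p, \tau/p)$ on the upper half plane is
  invariant under~$\SL_2(\Z)$. It is holomorphic and has no zeros. It is also meromorphic at the cusp,
  since the division values of~$\wp'$ are modular forms. So it is a polynomial in~$j$ without
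  zeros, that is, a non-zero constant~$\Pi_0$.

  The Weil pairing of $1/p$ and~$\tau/p$ is a root of unity~$\zeta$ independent of~$\tau$.
  By~\eqref{E:Pi}, we get $\Pi(E,P,Q) = \chi(k)\,\Pi_0$ whenever the Weil pairing of $P$ and~$Q$
  is~$\zeta^k$. Therefore
  $\Pi(E', \phi P, \phi Q) = \chi(r(\phi))\,\Pi(E,P,Q)$, which is the claim.
\end{proof}

\subsection{The prime $p$} \label{SS:p} \strut

Let $F$ be a finite unramified extension of~$\Q_p$ with residue field~$k_F$. Suppose that $E$ and~$E'$
are semistable, that $\omega, \omega'$ are N\'eron differentials, and that the Weierstrass equations
are minimal. Let $\hat{E}$ be the formal group, with parameter $z = -x/y$, and similarly for~$E'$.

The formal group has height $h \in \{1, 2\}$, and the non-zero points of~$\hat{E}[p]$ have
valuation $1/(p^h - 1)$. So $\hat{E}[p]$ is an irreducible ramified $G_F$-module, whereas
$E[p]/\hat{E}[p]$ is unramified. It follows that $\phi$ maps $\hat{E}[p]$ onto~$\hat{E}'[p]$.

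By Raynaud's theorem~\cite[Corollaire~3.3.6]{Raynaud}, a homomorphism between the generic fibers of
commutative finite flat group schemes of $p$-power order extends to the group schemes when the
absolute ramification index is less than~$p-1$. So $\phi$ and its inverse are given on the formal
$p$-torsion by integral power series without constant term. Let $\lambda \in k_F^\times$ be the
reduction of the linear coefficient of the series giving~$\phi$. Then
\[ z'(\phi T)/z(T) \equiv \lambda \qquad \text{for all $0 \neq T \in \hat{E}[p]$,} \]
where the congruence is modulo the maximal ideal of the valuation ring of~$\bar{F}$.
Since $\psi = -2z^{-3}(1 + \cdots)$ with integral coefficients, we obtain
\begin{equation} \label{E:wp}
  w_\phi(C) \equiv \lambda^{-3m} \qquad \text{for every line $C \subset \hat{E}[p]$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:ss}]
  Here $k_F = \F_p$ and $\hat{E}[p] = E[p]$. By~\eqref{E:wp}, each of the $p+1$ values of~$w_\phi$ is
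  congruent to $\chi(\lambda) = \pm 1$. As $p+1$ is even, their product is congruent to~$1$.
  Now apply Theorem~\ref{T:norm}.
\end{proof}

\section{The local symbols} \label{S:local}

In this section $F$ is a local field of characteristic zero. For a $G_F$-equivariant map
$w \colon \PP(E[p]) \to \bar{F}^\times$, we define
\[ \sym{w} = \prod_C \theta_C(w(C)) \in \F_p^\times \,, \]
where $C$ runs through representatives of the $G_F$-orbits. This does not depend on the
representatives and is multiplicative in~$w$.

\begin{lemma} \label{L:const}
  If $w$ is constant with value $u \in F^\times$, then $\sym{w} = \kappa(u)$.
\end{lemma}

\begin{proof}
  Let $\sigma \in G_F$ correspond to~$u$. In class field theory, the inclusion
  $F^\times \subset F(C)^\times$ corresponds to the transfer. By the definition of the transfer,
  $\theta_C(u)$ is the product of the $\gamma_{C'}(\sigma)$ over the lines~$C'$ in the orbit of~$C$.
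  By Lemma~\ref{L:det}, $\sym{w}$ is then the determinant of~$\sigma$ on~$E[p]$,
  which is~$\kappa(\sigma)$.
\end{proof}

\subsection{Finite places} \strut

Let $F$ be non-archimedean with normalized valuation~$v$, extended to~$\bar{F}$, and suppose that $E$ is
semistable. If $E$ has multiplicative reduction, we write $\mu_p \subset E[p]$ for the line
given by the Tate parameterization. We set $t_v(E) = 1$ if the reduction is non-split
multiplicative and the minimal discriminant has odd valuation, and $t_v(E) = 0$ otherwise.

Let $\mathcal{U}$ be the set of all lines in~$E[p]$ if $v \nmid p$, and the set of lines not contained
in~$\hat{E}[p]$ if $v \mid p$. For $C \in \mathcal{U}$ the character~$\theta_C$ is unramified. Indeed,
in the first case inertia acts unipotently on~$E[p]$, and in the second case $C$ embeds in
$E[p]/\hat{E}[p]$. Write $e_C$ and~$f_C$ for the ramification index and the residue degree
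of~$F(C)/F$. If $T$ generates $C \in \mathcal{U}$, then $F(T)/F(C)$ is unramified, so
$n_C = e_C\,v(Y_E(T))$ is an integer. It does not depend on~$T$.

\begin{lemma} \label{L:val}
  If $\omega$ is a N\'eron differential, then
  \[ \prod_{C \in G_F \backslash \mathcal{U}} \theta_C(\Frob_{F(C)})^{n_C} = \chi(2)^{t_v(E)} \,. \]
\end{lemma}

\begin{proof}
  Suppose that $E$ has good reduction. A non-zero point~$T$ on a line of~$\mathcal{U}$
  reduces to a point of order~$p$. So $\psi(T)$ is a unit, and all the~$n_C$ vanish.

  Suppose that the reduction is multiplicative. Over an unramified extension, $E$ is the Tate
  curve $\bar{F}^\times/q^\Z$, and up to a unit factor (see~\cite[Chapter~V]{Silverman})
  \[ \psi(u) = \sum_{n \in \Z} f(q^n u) \,, \qquad f(u) = \frac{u(1+u)}{(1-u)^3} = -f(u^{-1}) \,. \]
  The line~$\mu_p$ belongs to~$\mathcal{U}$ only when $v \nmid p$. In that case $\psi(\zeta) \equiv f(\zeta)$
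  is a unit for every primitive $p$th root of unity~$\zeta$, so $n_{\mu_p} = 0$.

  A non-zero point on a line $C \neq \mu_p$ is represented by some~$u$ with $v(u) = i\,v(q)/p$ and
  $0 < i < p$. As $p$ is odd, the series has a unique term of least valuation, and
  $v(\psi(u)) = \min\{i, p-i\}\,v(q)/p$. For the points $T, 2T, \ldots, mT$, the minimum takes each of the
  values $1, \ldots, m$ once. Hence
  \[ v(Y_E(T)) = \frac{p^2-1}{8p}\,v(q) \,. \]
  The group~$G_F$ acts on $E[p]/\mu_p$ by the unramified character sending Frobenius to~$\eps$,
  where $\eps = 1$ in the split case and $\eps = -1$ otherwise.
  So $\theta_C(\Frob_{F(C)}) = \eps^{f_C}$. The sum of $e_C f_C$ over the orbits of lines $C \neq \mu_p$
  equals~$p$. The product in the statement is therefore $\eps^{v(q)(p^2-1)/8}$, and
  we conclude by $\chi(2) = (-1)^{(p^2-1)/8}$.
\end{proof}

\begin{proposition} \label{P:finite}
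  Let $E, E'$ be semistable over~$F$, let $\omega, \omega'$ be N\'eron differentials, and set
  $t_v = t_v(E) + t_v(E')$.
  \begin{enumerate}[\upshape(1)]
    \item If $v \nmid p$, then $\sym{w_\phi} = \chi(2)^{t_v}$.
    \item If $F/\Q_p$ is unramified, then $\sym{w_\phi} = \chi(2)^{t_v}\,\chi(N_{k_F/\F_p} \lambda)$,
          with $\lambda$ as in Section~\ref{SS:p}.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In both cases $\phi$ identifies the sets~$\mathcal{U}$ of the two curves, along with the fields~$F(C)$
  and the characters~$\theta_C$. For $C \in \mathcal{U}$, the element~$w_\phi(C)$ has normalized
  valuation $n_{\phi C} - n_C$ in~$F(C)$. By Lemma~\ref{L:val} for $E$ and for~$E'$, the lines
  in~$\mathcal{U}$ contribute~$\chi(2)^{t_v}$ to~$\sym{w_\phi}$. This proves~(1).

  For~(2), lift $\lambda$ to a unit $u \in F$ and consider $u^{3m} w_\phi$. The contribution
  of~$\mathcal{U}$ is unchanged, because the characters involved are unramified. At a line
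  $C \subset \hat{E}[p]$ the value is a principal unit by~\eqref{E:wp}. It is killed by~$\theta_C$,
  whose order is prime to~$p$. So $\sym{u^{3m} w_\phi} = \chi(2)^{t_v}$. By Lemma~\ref{L:const},
  $\sym{u^{3m}} = \kappa(u)^{3m} = \chi(N_{k_F/\F_p} \lambda)$.
\end{proof}

\begin{remark} \label{R:scale}
  Replacing $\omega, \omega'$ by $u\omega, u'\omega'$ multiplies $w_\phi$ by~$(u/u')^{3m}$.
  By Lemma~\ref{L:const}, it multiplies $\sym{w_\phi}$ by the sign $\chi(\kappa(u/u'))$.
\end{remark}

\subsection{Infinite places} \strut

For $F = \C$ the symbol is trivial. Let $F = \R$, and define $\Omega, \Omega'$ from $\omega, \omega'$ as in
the introduction. The points $T = i\Omega/p$ and $T' = i\Omega'/p$ generate the $(-1)$-eigenspaces
of complex conjugation. So $\phi(T) = \lambda T'$ for some $\lambda \in \F_p^\times$.

\begin{proposition} \label{P:real}
  For $F = \R$ we have $\sym{w_\phi} = \chi(\lambda)$.
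\end{proposition}

\begin{proof}
  The only line with a non-trivial character is the line~$C$ generated by~$T$, and $\theta_C$ is the sign
  character of~$\R^\times$. So $\sym{w_\phi}$ is the sign of
  \[ w_\phi(C) = \chi(\lambda)\,Y_{E'}(T')/Y_E(T) \,. \]
  We have $\psi = \wp'$. On the interval $0 < y < \Omega/2$, the function $i\wp'(iy)$ is real and has no
  zeros or poles. It is asymptotic to~$2/y^3$ as $y \to 0$, so it is positive.
  Hence $i^m Y_E(T) > 0$, and likewise $i^m Y_{E'}(T') > 0$.
\end{proof}

\section{The reciprocity law}

Let $F$ be a number field in which $p$ is unramified. Let $E, E'$ be elliptic curves over~$F$ that are
semistable above~$p$, and let $\phi \colon E[p] \to E'[p]$ be an isomorphism of $G_F$-modules.
Choose differentials $\omega, \omega'$ over~$F$ that are N\'eron differentials above~$p$.
Let $S$ be a finite set of finite places not above~$p$ such that, at all finite places outside~$S$,
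both curves are semistable and both differentials are N\'eron differentials.

We write $\sym{w_\phi}_v$ for the symbol over~$F_v$; it depends only on the data
$(E, \omega, E', \omega', \phi)$ over~$F_v$. For $v$ real or above~$p$, we write $\lambda_v$ for the
scalar~$\lambda$ defined above. Let $t$ be the sum of $t_v(E) + t_v(E')$ over the finite places $v \notin S$.

\begin{theorem} \label{T:law}
  With this notation,
  \[ \prod_{v \text{ real}} \chi(\lambda_v) \cdot \prod_{v \mid p} \chi(N_{k_v/\F_p} \lambda_v)
       \cdot \prod_{v \in S} \sym{w_\phi}_v = \chi(2)^t \,,
  \]
  where $k_v$ is the residue field at~$v$.
\end{theorem}

\begin{proof}
  Let $C$ run through representatives of the $G_F$-orbits on~$\PP(E[p])$. By Artin reciprocity,
  the id\`ele class character~$\theta_C$ of~$F(C)$ is trivial on the element $w_\phi(C) \in F(C)^\times$.
  The places above~$v$ of all the fields~$F(C)$ correspond to the $G_{F_v}$-orbits on~$\PP(E[p])$.
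  Multiplying over~$C$ and collecting the factors above each~$v$, we get $\prod_v \sym{w_\phi}_v = 1$.
  The factors with $v \notin S$ are given by Propositions \ref{P:finite} and~\ref{P:real}.
\end{proof}

Theorem~\ref{T:main} is the case $F = \Q$, $S = \emptyset$. At a place of~$S$ where both curves are
semistable, the symbol is given by Proposition~\ref{P:finite} and Remark~\ref{R:scale}.

\begin{remark} \label{R:nontrivial}
  Let $v$ be real and let $k$ be a non-square modulo~$p$. The automorphism of~$E[p]$ that acts by
  $k$ and~$k^{-1}$ on the two eigenlines of complex conjugation preserves the Weil pairing and
  is defined over~$F_v$. Composing with it changes the sign of~$\chi(\lambda_v)$.
  So once the data at all other places and the pair $(E', \omega')$ over~$F_v$ are fixed,
  the theorem excludes at least half of the isomorphisms over~$F_v$ with a given value of~$r(\phi)$.
\end{remark}

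\begin{remark}
  As a check, consider the isogeny~$\phi$ of degree~$2$ with kernel generated by $(1,-1)$ from
  \[ 14a1 \colon y^2 + xy + y = x^3 + 4x - 6 \qquad \text{to} \qquad
     14a2 \colon y^2 + xy + y = x^3 - 36x - 70 \,. \]
  The discriminants are $-2^6 7^3$ and~$2^3 7^6$. The reduction is non-split at~$2$ and split at~$7$,
  so $t(E) + t(E') = 1$. V\'elu's formulas give $\phi^* \omega' = \omega$, so $\lambda_p = 1$.
  The second period lattice arises from the first, which is rhombic, by adjoining half the real
  period. So $\Omega' = \Omega/2$ and $\lambda_\infty = 2$, in agreement with Theorem~\ref{T:main}.
  Both curves are supersingular at~$5$, and $\Delta/\Delta' \equiv -1 \bmod 5$. This agrees
  with Theorem~\ref{T:ss}, since $r(\phi) = 2$ is not a square modulo~$5$.
\end{remark}

We now return to~\eqref{E:GFE}. Let $p \ge 11$ and let $a^2 + b^3 = c^p$ with $a, b, c$ non-zero and
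coprime. By \cite[Section~2]{FNS}, there is $d \in \{\pm 1, \pm 2, \pm 3, \pm 6\}$ such that
\[ E' \colon y^2 = x^3 + 3 d^2 b\,x - 2 d^3 a \]
admits an isomorphism of $G_\Q$-modules $\phi \colon E[p] \to E'[p]$, where $E$ is one of the curves
$27a1$, $54a1$, $96a1$, $288a1$, $864a1$, $864b1$, $864c1$. Let $\omega$ be a N\'eron differential
on~$E$, with discriminant~$\Delta$, and let $\omega' = dx/2y$. Write $c_0$ for the largest positive divisor
of~$c$ that is prime to~$6$.

\begin{corollary} \label{C:GFE}
  In this situation the following hold.
  \begin{enumerate}[\upshape(1)]
    \item With the Jacobi symbol on the right,
          \[ \chi(\lambda_\infty \lambda_p)\,\sym{w_\phi}_2\,\sym{w_\phi}_3
               = \Bigl(\frac{-3da}{c_0}\Bigr)^{(p^2-1)/8} \,.
          \]
    \item If $E$ is supersingular at~$p$, then $p \nmid c$ and
          \[ (-12^3 d^6 c/\Delta)^{(p^2-1)/8} \equiv \chi(r(\phi)) \pmod p \,. \]
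  \end{enumerate}
\end{corollary}

\begin{proof}
  The equation of~$E'$ has discriminant $-12^3 d^6 c^p$, and $c_6 = 12^3 d^3 a$. It is minimal and semistable
  at all primes $\ell \ge 5$, and $E$ has good reduction at these primes. For $\ell \mid c_0$, the reduction
  of~$E'$ is split exactly when $-c_6$, or equivalently $-3da$, is a square modulo~$\ell$.
  The valuation of the discriminant has the parity of~$v_\ell(c)$. So for $S = \{2,3\}$ the Jacobi symbol
  equals~$(-1)^t$, and (1) is Theorem~\ref{T:law}.

  In~(2), the module~$E[p]$ is irreducible over~$\Q_p$. Hence $E'$ also has good supersingular reduction
  at~$p$. The claim follows from Theorem~\ref{T:ss} and $c^p \equiv c \bmod p$.
\end{proof}

\section{Rational points on non-split Cartan curves}

In this section $p \ge 17$, and we prove Theorem~\ref{T:ns}. We repeatedly use the following
fact. Let $g$ lie in the normalizer of a non-split Cartan subgroup of~$\GL_2(\F_p)$.
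Then every even power of~$g$ lies in the Cartan subgroup, so it is a scalar as soon as it has
an eigenvector over~$\F_p$. In particular, if $g$ has an eigenvector, then the ratio of its
eigenvalues is~$\pm 1$.

Write $j(E_i) = a_i/b_i$ in lowest terms.

\begin{lemma} \label{L:nslocal}
  The curve $E_i$ has potentially good supersingular reduction at~$p$, and every prime dividing~$b_i$ is
  congruent to $\pm 1$ modulo~$p$.
\end{lemma}

\begin{proof}
  If the first claim fails, then $E_i$ acquires multiplicative or good ordinary reduction over an extension
  of~$\Q_p$ of ramification index $e \le 6$. The image of inertia then contains an element with eigenvalues
  $k^e$ and~$1$, where $k$ generates~$\F_p^\times$. So $p-1$ divides~$2e$, which is impossible.
  At a prime $\ell \mid b_i$, the curve is a quadratic twist of a Tate curve. A Frobenius element
  therefore has an eigenvector, and the ratio of its eigenvalues is~$\ell$.
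\end{proof}

Let $y$ be a non-cuspidal closed point of~$X_0(p)$ with residue field~$L$ and with
$j = j(y) \neq j(E_1), j(E_2)$. It is represented by an elliptic curve $A/L$ with an $L$-rational line
$C \subset A[p]$; see \cite[VI.3.2]{DR}. We set
\[ \Theta = (\theta_C^2\,\kappa^{-1})^{12} \colon G_L \to \F_p^\times
   \qquad\text{and}\qquad
   \alpha = \frac{b_1 j - a_1}{b_2 j - a_2} \in L^\times \,.
\]
Thus $\Theta(\sigma)$ is the ratio of the eigenvalues of~$\sigma^{12}$ on $C$ and on~$A[p]/C$.

\begin{lemma} \label{L:away}
  We have $\Theta_v(\alpha) = 1$ for every place~$v$ of~$L$ not above~$p$.
\end{lemma}

\begin{proof}
  This is clear at the infinite places, since $\Theta$ is a square. Let $v$ lie above a prime $\ell \neq p$.

  Suppose that $v(j) < 0$. Then $\Theta_v = \kappa^{\pm 12}$, which is unramified. If $\ell \nmid b_1 b_2$,
  then $\alpha$ is a unit at~$v$. If $\ell \mid b_1 b_2$, then $\Theta_v$ is trivial by Lemma~\ref{L:nslocal}.

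  Now suppose that $v(j) \ge 0$. Then $A$ has potentially good reduction, with geometric special
  fiber~$\bar{A}$, say. By~\cite[\S 2]{ST}, inertia acts on $A[p] \simeq \bar{A}[p]$ through automorphisms
  of~$\bar{A}$, and a Frobenius element~$\sigma$ acts through a purely inseparable endomorphism~$\pi$
  whose degree is the size of the residue field. Every automorphism of an elliptic curve has order
  dividing~$12$, so $\Theta_v$ is unramified. It therefore suffices to show that $\pi^{12}$ is a scalar
  on~$\bar{A}[p]$ when $v(\alpha) \neq 0$.

  If $\bar{A}$ is supersingular, the dual~$\hat{\pi}$ is also purely inseparable, of the same degree.
  So $\pi/\hat{\pi}$ is an automorphism lying in~$\Q(\pi)$. Hence $\pi^{12} = \hat{\pi}^{12}$ is an integer.

  Let $\bar{A}$ be ordinary. As $v(\alpha) \neq 0$, we have $v(b_i j - a_i) > 0$ for some~$i$.
  Then $\ell \nmid b_i$ and $j \equiv j(E_i)$ modulo~$v$. So $E_i$ has potentially good reduction with
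  the same geometric special fiber. On $E_i[p] \simeq \bar{A}[p]$, the element~$\sigma$ acts through a purely
  inseparable endomorphism~$\pi'$ of the same degree as~$\pi$. The two differ by an automorphism, and the
  endomorphism ring is commutative, so $\pi^{12} = \pi'^{12}$. This element lies in a non-split Cartan
  subgroup and preserves the line~$C$. Hence it is a scalar.
\end{proof}

We recall the reduction of~$X_0(p)$ at~$p$ from \cite[VI.6]{DR}. The Deligne--Rapoport model
over~$\Z_{(p)}$ is semistable. Its special fiber consists of two projective lines $Z_\infty$ and~$Z_0$
crossing at the supersingular points. A pair $(A,C)$ with potentially good ordinary reduction reduces
to~$Z_\infty$ if $C$ is the $p$-torsion of the formal group, and to~$Z_0$ otherwise. The function~$j$ is a
coordinate on~$Z_\infty$, and it is the $p$th power of a coordinate on~$Z_0$.

The identity component of the N\'eron model of~$J_0(p)$ classifies the line bundles on this model that have
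degree zero on both lines \cite[\S 9.7]{BLR}. Suppose that such a bundle is given on the special fiber
by a divisor away from the nodes, and that this divisor is the divisor of $f_\infty$ on~$Z_\infty$ and
of $f_0$ on~$Z_0$. Then the corresponding point of the torus is the homomorphism
\begin{equation} \label{E:torus}
  \sum_s n_s [s] \longmapsto \prod_s \bigl(f_\infty(s)/f_0(s)\bigr)^{n_s} \,.
\end{equation}
The opposite convention inverts this map, which does not affect the theorem.

\begin{proof}[Proof of Theorem~\ref{T:ns}]
  Lemma~\ref{L:nslocal} shows that $s_1, s_2 \in \Sigma \cap \F_p$. Let $x \in J_0(p)(\Q)^0$, and extend it to
  a line bundle on the model that has degree zero on both lines. Choose a rational section that generates the
  bundle at the nodes and at the two cusps of the special fiber. Its divisor is horizontal,
  say $D = \sum_y n_y\,[y]$. Every point~$y$ in the support has potentially good ordinary reduction at all
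  places above~$p$. In particular, $y$ is not a cusp, $j(y) \neq j(E_i)$, and the element $\alpha = \alpha(y)$
  is a unit above~$p$.

  Fix such a point~$y$, and let $v \mid p$ be a place of its residue field~$L$. Inertia acts on the \'etale
  quotient of~$A[p]$ through a character of order dividing~$12$. So on inertia $\Theta$ equals
  $\kappa^{12}$ if $y$ reduces to~$Z_\infty$ at~$v$, and $\kappa^{-12}$ if it reduces to~$Z_0$. Accordingly,
  $\Theta_v(\alpha) \equiv N_{L_v/\Q_p}(\alpha)^{\mp 12} \bmod p$. By Artin reciprocity and Lemma~\ref{L:away},
  the product of these factors over all $v \mid p$ is~$1$.

  Write $D_\infty + D_0$ for the reduction of~$D$, with $D_\infty$ on~$Z_\infty$ and $D_0$ on~$Z_0$, and set
  $\beta = (j - s_1)/(j - s_2)$. The reduction of~$\alpha$ is a constant multiple of~$\beta$, and both
  divisors have degree zero. Raising the relation for~$y$ to the power~$n_y$ and multiplying over~$y$, we find
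  \[ \bigl(\beta(D_\infty)/\beta(D_0)\bigr)^{12} = 1 \,. \]
  Factoring $f_\infty$ into linear factors gives $\beta(D_\infty) = f_\infty(s_1)/f_\infty(s_2)$.
  In the same way $\beta(D_0) = (f_0(s_1)/f_0(s_2))^p$. Here the exponent~$p$ can be dropped, because
  $D_0$, $s_1$ and~$s_2$ are defined over~$\F_p$. The theorem now follows from~\eqref{E:torus}.
\end{proof}

Let $B \subset J_0(p)$ be an elliptic curve over~$\Q$ with split multiplicative reduction at~$p$.
The inclusion induces a cocharacter $\Gm \to \Hom(\Z[\Sigma]^0, \Gm)$. It is given by a function
$\varphi_B \colon \Sigma \to \Z$, which is well defined up to sign and an additive constant.
Applying Theorem~\ref{T:ns} to points of~$B$ gives the following.

\begin{corollary} \label{C:ns}
  Suppose that a point of~$B(\Q)$ reduces to an element of order~$n$ in $\Gm(\F_p)$.
  Then $12\,\varphi_B(s_1) \equiv 12\,\varphi_B(s_2) \pmod n$.
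\end{corollary}

\section{Possible extensions}

We have not evaluated the symbols $\sym{w_\phi}_v$ at places of additive reduction.
Doing so at $2$ and~$3$ would make Corollary~\ref{C:GFE}~(1) completely explicit.

Theorem~\ref{T:ns} has content only when $J_0(p)$ has rational points with non-trivial image in the split part
of the torus. For instance, the curve~$B$ in Corollary~\ref{C:ns} has root number~$+1$, so one expects it to have
a point of infinite order only when its rank is at least~$2$. We have not determined for which
primes the theorem excludes a supersingular residue class.

Neither law can by itself isolate a known rational point on a twist of~$X(p)$, because the conditions they impose
take finitely many values and hold at all sufficiently close local points. Dealing with the Catalan solution
of~\eqref{E:GFE} will therefore need a different idea.

\end{document}
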